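# A Short Proof of the Rokhlin Conjecture for $L$-curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin proved that the Arnold surfaces of a curve obtained by perturbing an even number of generic real lines are standard in $S^4=\mathbb{CP}^2/\mathrm{conj}$. We give a short direct proof. Up to standard summands, such a surface is the checkerboard surface of a descending link diagram, capped off by discs. One walk along the diagram reduces it to the boundary of a handlebody. Livingston's theorem, on which the earlier proof rests, is not needed.

## §1. Introduction

A *Real curve* in this paper is the zero set $A\subset\mathbb{CP}^2$ of a form $f$ with real coefficients. The quotient of $\mathbb{CP}^2$ by the complex conjugation is diffeomorphic to $S^4$ [K, Ma, A2], and we regard $\mathbb{RP}^2$ as a subset of it. If $A$ is nonsingular and of even degree, each of the regions $W^\pm=\{\pm f\ge0\}\subset\mathbb{RP}^2$ completes $A/\mathrm{conj}$ to a closed surface
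$$\mathfrak A^\pm=(A/\mathrm{conj})\cup W^\pm\subset S^4 .$$
These are the *Arnold surfaces* [A1]. Rokhlin conjectured that they are standard whenever $A$ has real points.

The first series of examples, the maximal nests, comes from the work of Akbulut [Ak]. Finashin [F1, Theorem 3.1] proved the conjecture for all *$L$-curves*, the perturbations of generic arrangements of real lines. His proof has two parts. First, a handle decomposition and an analysis of four possible positions of a node are used to move the Arnold surface into a 3-sphere, apart from some unknotted discs. Then he applies a theorem of Livingston [Li], quoted as [F1, Theorem 3.3], by which all surfaces of this kind are standard.

We keep Finashin's idea of looking for a surface in 3-space capped off by discs, but we identify that surface explicitly. In the affine chart of $S^4$ the lines become half-planes stacked in the order of their slopes. So the surface is the checkerboard surface of a *descending* diagram. For such a diagram the general theorem can be replaced by one observation: the part of the diagram already traversed, with its crossings smoothed, lies in a plane.

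In §2 we collect three elementary facts about surfaces in 4-space. In §3 we state the theorem and reduce it to a statement about descending diagrams, which is proved in §4. No result of [F1] or [Li] is used.

Two related works should be mentioned. In [F2, §2.2] the method of [F1] is extended to arrangements with multiple points. The preprint [N] announces the full conjecture by a long patchworking argument; we have not verified it and do not use it.

## §2. Standard surfaces

Surfaces are piecewise smooth. Corners and isolated cone points over unknots are allowed, and are smoothed in the usual way. The sign $\simeq$ denotes ambient isotopy. Suppose that a 3-ball $V$ meets a surface exactly in a disc lying in $\partial V$. Replacing this disc by the complementary disc of $\partial V$ is an isotopy, which we call *pushing across $V$*.

We write $\mathbb R^4=\mathbb R^3\times\mathbb R$ and call the last coordinate $t$ the time. For $X\subset\mathbb R^3$ put $X[a]=X\times\{a\}$ and $X[a,b]=X\times[a,b]$. A *disc system* for a trivial link $U\subset\mathbb R^3$ is a union of disjoint discs in $\mathbb R^3$ with boundary $U$. The following lemma is classical (see [KSS]).

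**2.1. Lemma.** *Let a closed surface lie in $\{t\le c\}$ and meet $\{t=c\}$ in a disc system $D[c]$. Replacing $D$ by any disc system $D'$ with the same boundary gives an isotopic surface.*

*Proof.* Both systems induce the zero framing on their boundary. So we may assume that their interiors meet transversally in finitely many circles. Take a circle innermost on $D'$, and let $\delta'\subset D'$ and $\delta\subset D$ be the discs it bounds. The sphere $\delta\cup\delta'$ bounds a ball in $\mathbb R^3$. Lift the interior of this ball into $\{t>c\}$ and push across it. This replaces $\delta$ by $\delta'$, and a small shift then reduces the number of circles. When no circles remain, the same move replaces the discs of $D$ by those of $D'$, one at a time. $\square$

Thus, for a compact surface $S\subset\mathbb R^3$ whose boundary is a trivial link with disc system $D$, the closed surface
$$\widehat S=S[0]\cup(\partial S)[0,1]\cup D[1]$$
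is well defined up to isotopy. If $M$ is an unknotted Möbius band with one half-twist, $\widehat M$ is one of the two *standard projective planes* $P_+$, $P_-$, which are mirror images of each other. A surface is *standard* if it is a connected sum of unknotted tori or a connected sum of standard projective planes. The empty sum is the unknotted sphere.

**2.2. Lemma.** *Let $M\subset\mathbb R^3$ be an annulus or a Möbius band whose boundary is a trivial link. In the first case $M$ is isotopic to a planar annulus. In the second case $\widehat M\simeq P_\pm$.*

*Proof.* The core of an annulus is isotopic to a boundary component, and its twisting is the linking number of the two components. The boundary of a Möbius band is a $(2,h)$-cable of its core. Such a cable is unknotted only if the core is unknotted and $h=\pm1$ (see, e.g., [BZ]). $\square$

**2.3. Lemma.** *Let $\Sigma\subset\mathbb R^3$ be a compact connected surface with nonempty boundary. Then the connected sum of $\partial(\Sigma[0,1])$ with any number of copies of $P_\pm$ is standard.*

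*Proof* (cf. [HK]). The manifold $\Sigma[0,1]$ is a 3-ball with 1-handles. In $\mathbb R^4$ the cores of the handles can be unknotted and unlinked by general position. The cross-section of a handle is an oriented plane in the normal 3-space of its core. Since $\pi_1(S^2)=0$, a handle with given core and feet is determined by whether it preserves orientation.

Hence $\partial(\Sigma[0,1])$ is a sum of unknotted tori $T^2$ and of Klein bottles $\partial(M[0,1])$, where $M$ is an unknotted band with one half-twist. The level $t=\frac12$ splits such a Klein bottle as $P_+\#P_-$.

It remains to remove the tori if a projective plane is present. If the complement of a connected nonorientable surface has cyclic fundamental group generated by a meridian, then all ways of attaching a tube to it are equivalent [BS, Lemma 4]. Applied to $P_\pm$, this gives $P_\pm\#T^2\simeq P_\pm\#P_+\#P_-$. $\square$

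## §3. Rokhlin Conjecture for $L$-curves

A Real curve $A$ of degree $2k$ is an *$L$-curve* if there is a path of Real curves $A_s$, $0\le s\le1$, such that $A_1=A$, the curves $A_s$ are nonsingular for $s>0$, and $A_0$ is a union of $2k$ distinct real lines, no three of them concurrent.

**3.1. Theorem.** *Both Arnold surfaces of an $L$-curve of even degree are standard.*

**3.2. Corollary.** *For a double plane branched along an $L$-curve, the quotient by either lift of the complex conjugation is a connected sum of copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}^2$, or of copies of $S^2\times S^2$.*

Indeed, the quotient is the double covering of $S^4$ branched along an Arnold surface [A1]. The double coverings for $P_\pm$ and $T^2$ are the listed manifolds, and connected sums lift to connected sums.

The theorem will follow from a statement about link diagrams. A diagram is *descending* if its components can be ordered, oriented and given base points so that a walk around them, one after another, first reaches every crossing on the upper strand. Such a diagram represents a trivial link.

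Shade the regions of a connected diagram in checkerboard fashion, leaving the unbounded region white. The shaded regions are discs. The *checkerboard surface* $S\subset\mathbb R^3$ consists of these discs, slightly shrunk, which we call *cells*, and of one half-twisted *band* at each crossing. Its boundary is the link.

**3.3. Theorem.** *Let $S$ be the checkerboard surface of a connected descending diagram. Then*
$$\widehat S\simeq\partial(\Sigma[0,1])\,\#\,P_\pm\#\cdots\#P_\pm ,$$
*where $\Sigma$ is a connected surface obtained from $S$ by deleting some bands. The signs may vary, and there may be no summands $P_\pm$.*

We prove this in §4. Now let $f_s$ be a continuous family of forms defining $A_s$. As its sign is arbitrary, it suffices to treat $W=\{f_1\ge0\}$ and $\mathfrak A=(A/\mathrm{conj})\cup W$. Put
$$W_0=\{f_0\ge0\},\qquad \mathfrak A_0=(A_0/\mathrm{conj})\cup W_0 .$$
The set $\mathfrak A_0$ is connected. The next lemma is known [F1, §4; F2, §2.2]; we prove it by a direct computation.

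**3.4. Lemma.** *$\mathfrak A_0$ is a closed surface with cone points over unknots at the nodes of $A_0$, and $\mathfrak A\simeq\mathfrak A_0\#P_\pm\#\cdots\#P_\pm$.*

*Proof.* The isotopy class of the Arnold surface of $A_s$ is the same for all $s>0$, so we may take $A$ close to $A_0$. By the Morse lemma, near each node $A$ has the equation $u_1u_2=\varepsilon$ in coordinates compatible with conjugation, where $\varepsilon\neq0$ is small and real. After an equivariant isotopy, $(A,W)$ coincides with $(A_0,W_0)$ outside disjoint balls $\{|u|\le1\}$ around the nodes. In each ball we may assume that
$$A=\{u_1u_2=\varepsilon(1-|u|^2)\},\qquad W=\{u\in\mathbb R^2:\ u_1u_2\ge\varepsilon(1-|u|^2)\},$$
and that $A_0$, $W_0$ are given by the same formulas with $\varepsilon=0$.

The quotient $B$ of this ball by conjugation is a 4-ball, in which the real points form an unknotted disc $\Delta$. Consider the two rectangles
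$$M_\pm=\{(e^{i\varphi}\cos\theta,\ \pm e^{-i\varphi}\sin\theta):\ 0\le\theta\le\tfrac\pi2,\ 0\le\varphi\le\pi\}\subset\partial B .$$
They are the images of the sets $\{|u|=1,\ \pm u_1u_2\in[0,\infty)\}$. They share the two sides lying on the coordinate lines, and their other four sides make up $\partial\Delta$. So $M=M_+\cup M_-$ is a Möbius band with unknotted boundary.

The set $\mathfrak A_0\cap B$ is the cone over the unknot $\partial M_+$, which proves the first claim. The sphere $\partial B$ meets $\mathfrak A$ in the same unknot. It therefore splits off from $\mathfrak A$ the summand
$$G=(\mathfrak A\cap B)\cup M_+ ,$$
and it suffices to show that $G$ is an unknotted sphere or $P_\pm$.

For a unit vector $u$, the equation $r^2u_1u_2=\varepsilon(1-r^2)$ has a solution $r\in(0,1]$ exactly when $u$ represents a point of $M_{\operatorname{sign}\varepsilon}$. The solution $r(u)$ is unique. Thus $(A/\mathrm{conj})\cap B$ is a radial graph over this rectangle. Let
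$$V=\{ru:\ u\in M_{\operatorname{sign}\varepsilon},\ r(u)\le r\le1\}$$
be the 3-ball between the graph and $\partial B$. If $\varepsilon>0$, then $G=\partial V$ is an unknotted sphere. If $\varepsilon<0$, pushing across $V$ turns $G$ into $M\cup\Delta$, which is $P_\pm$ by Lemma 2.2. $\square$

**3.5. Lemma.** *$\mathfrak A_0\simeq\widehat S$, where $S$ is the checkerboard surface of a connected descending diagram.*

*Proof.* Choose real affine coordinates $(x,y)$ so that the line at infinity contains no node and the vertical point at infinity is not in $W_0$. The lines of $A_0$ are then
$$y=a_ix+h_i,\qquad a_1<\dots<a_{2k},$$
and after rescaling $y$ we have $|a_i|<1$. The formula
$$(x+i\xi,\ y+i\eta)\mapsto(x,y,z,t),\qquad t+iz=(\xi+i\eta)^2,$$
identifies $\mathbb C^2/\mathrm{conj}\subset S^4$ with $\mathbb R^4$. The real plane becomes $\{z=t=0\}$.

Put $I_j=[a_{2j-1},a_{2j}]$ and $I=I_1\cup\dots\cup I_k$. Let $h\colon I\to\mathbb R$ be affine on each $I_j$, with $h(a_i)=h_i$. For $a\in I$ let $L_a$ be the line $y=ax+h(a)$. The disc $L_a/\mathrm{conj}$ consists of one point at infinity and the half-plane
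$$\{(x,\ ax+h(a),\ c(a)\,t,\ t):\ x\in\mathbb R,\ t\ge0\},\qquad c(a)=\frac{2a}{1-a^2}.$$
The function $c$ is strictly increasing.

Fix $\rho$ greater than a Lipschitz constant of $h$. Then any two lines $L_a$ meet at a real point with $|x|<\rho$. Moreover, the part of $W_0$ outside the strip $|x|<\rho$ is swept out exactly once by the real parts of these lines.

Remove from $L_a/\mathrm{conj}$ the rectangle $|x|\le\rho$, $0\le t\le1$, and let $Q_a$ be the closure of the rest. The discs $Q_a$ are pairwise disjoint, so the sets $V_j=\bigcup_{a\in I_j}Q_a$ are disjoint 3-balls. The ball $V_j$ meets $\mathfrak A_0$ in a disc of its boundary, formed by $Q_{a_{2j-1}}$, $Q_{a_{2j}}$ and the real arcs of all the $Q_a$, $a\in I_j$. Pushing across these balls turns $\mathfrak A_0$ into
$$F=W'\ \cup\ \{(x,y,tz,t):\ (x,y,z)\in U,\ 0\le t\le1\}\ \cup\ D[1],$$
where
$$W'=W_0\cap\{|x|\le\rho\},\qquad D=\{(x,\ ax+h(a),\ c(a)):\ |x|\le\rho,\ a\in I\},\qquad U=\partial D .$$
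Here $D$ is a system of $k$ discs in $\mathbb R^3$.

The diagram of $U$ in the $(x,y)$-plane consists of segments of the $2k$ given lines, joined in pairs by segments on $x=\pm\rho$ which contain no crossings. At each crossing the line of greater slope is on top. Walking along the lines in the order of decreasing slope shows that the diagram is descending. It is connected, and its shaded part is $W'$.

Take the checkerboard surface $S$, with $\partial S=U$, so that it projects bijectively onto $W'$ except for one vertical segment over each node. The set
$$N=\{(x,y,tz,t):\ (x,y,z)\in S,\ 0\le t\le\tfrac12\}$$
is a copy of $S\times[0,\frac12]$ in which these segments are contracted to points at $t=0$. It meets $F$ exactly in $F\cap\{t\le\frac12\}$. The bands and cells of $S$ divide $N$ into 3-balls. Push $F$ across the balls over the bands, and then across those over the cells. After the rescaling $z\mapsto z/t$, the result is $S[\frac12]\cup U[\frac12,1]\cup D[1]\simeq\widehat S$. $\square$

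*Proof of Theorem 3.1.* By Lemmas 3.4 and 3.5 and Theorem 3.3, $\mathfrak A$ is a connected sum of $\partial(\Sigma[0,1])$ and copies of $P_\pm$. It is standard by Lemma 2.3. $\square$

## §4. Descending diagrams

In this section we prove Theorem 3.3. The walk along the diagram passes each crossing twice. Number the crossings in the order of their *second* passage, and let $b_1,\dots,b_n$ be the corresponding bands. Put
$$S_j=\mathrm{Cl}\,\bigl(S-(b_1\cup\dots\cup b_j)\bigr),\qquad U_j=\partial S_j .$$
Thus $S_0=S$, and $S_n$ is the union of the cells. The diagram of $U_j$ is obtained by smoothing the first $j$ crossings. Two opposite sides of $b_j$ lie on $U_j$; we call them its *ends*. The other two lie on $U_{j-1}$.

**4.1. Lemma.** *For $1\le j\le n$ the link $U_j$ is trivial, and has a disc system $D_j$ which meets $b_j$ only in its ends.*

*Proof.* Stop the walk just after its second passage through the $j$-th crossing. Let $C$ be the part of the diagram traversed so far, smoothed at the first $j$ crossings. These are exactly the crossings which have been passed twice, so $C$ does not cross itself. It consists of disjoint circles and one arc $\alpha$, which joins the current base point to the stopping point. Also, $C$ passes over all the rest of the diagram. The band $b_j$ follows a short arc $\gamma$ which has both endpoints on $C$ and otherwise misses the diagram.

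We may therefore choose the heights as follows.

- The graph $C\cup\gamma$ lies in the plane $z=0$.
- The untraversed arc $\beta$ of the current component descends steadily from the stopping point, and then returns vertically to the base point.
- Each later component descends and returns in the same way, within its own horizontal slab. These slabs lie below $\beta$, in the order of the walk.

The later components are then unknots, and bound discs in their slabs. The arc $\beta$ has a single minimum. Up to isotopy in its slab, such an arc is determined by its endpoints: its two branches form a braid on two strands, which can be untwisted at the minimum. So we can move $\beta$ to lie directly beneath $\alpha$, and then $\alpha\cup\beta$ bounds a vertical disc in $z\le0$. Finally, the circles of $C$ bound disjoint domes in $z\ge0$.

These discs form a system for $U_j$. They meet the plane $z=0$ only in $C$, and may be taken vertical near it. Hence a narrow band along $\gamma$ meets them only in its ends. $\square$

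*Proof of Theorem 3.3.* Let $R$ be a union of some of the bands $b_1,\dots,b_j$. Consider the closed surface
$$F(j,R)=(S_j\cup R)[0]\ \cup\ \bigl(\partial(S_j\cup R)\bigr)[0,1]\ \cup\ R[1]\ \cup\ U_j[1,2]\ \cup\ D[2],$$
where $D$ is a disc system for $U_j$. By Lemma 2.1 we are free to choose $D$.

At the start, $F(0,\varnothing)\simeq\widehat S$. At the end we can choose $D=S_n$, and pushing across the balls $S_n[1,2]$ gives
$$F(n,R)\simeq\partial(\Sigma[0,1]),\qquad \Sigma=S_n\cup R .$$
So it suffices to prove that, for $R\subset b_1\cup\dots\cup b_{j-1}$, the surface $F(j-1,R)$ is isotopic to one of
$$F(j,R\cup b_j),\qquad F(j,R),\qquad F(j,R)\#P_\pm .$$
Since $\widehat S$ is connected, all the surfaces arising in this way are connected, and hence so is $\Sigma$.

Write $b=b_j$, and take $D_j$ from Lemma 4.1.

*Case 1: the ends of $b$ lie on different discs of $D_j$.* Then $D_j\cup b$ is a disc system for $U_{j-1}$. Use it in $F(j-1,R)$. Pushing across $b[1,2]$ lowers the band from time 2 to time 1, and the result is $F(j,R\cup b)$.

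In the remaining cases both ends of $b$ lie on one disc $E$ of $D_j$. Then $M=E\cup b$ is an annulus or a Möbius band. Its boundary is a sublink of the trivial link $U_{j-1}$, so Lemma 2.2 applies to it. Let $D'$ be the union of the other discs of $D_j$. They are disjoint from $M$, so they can be shrunk and moved away from it. Thus there is a 3-ball $V\subset\mathbb R^3$ which contains $M$ in its interior and misses $D'$.

*Case 2: $M$ is an annulus.* It is planar up to isotopy, so its boundary circles bound disjoint discs $E_1,E_2\subset V$ whose interiors miss $M$. Use the system $D'\cup E_1\cup E_2$ in $F(j-1,R)$. Pushing across $b[0,2]$ raises the band from time 0 to time 2. There it joins $E_1$ and $E_2$ into a single disc bounded by $\partial E$. The result is $F(j,R)$.

*Case 3: $M$ is a Möbius band.* Choose a disc $E'\subset\operatorname{Int}V$ bounded by $\partial M$, and use the system $D'\cup E'$ in $F(j-1,R)$. Push across $b[0,\frac32]$. The 3-sphere $\partial(V[\frac54,3])$ now meets the surface only in the unknot $(\partial E)[\frac54]$, and so splits it into a connected sum. The two summands are obtained by closing the two parts with the disc $E[\frac54]$.

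In the inner summand, lowering $b$ to the level of $E$ gives $\widehat M\simeq P_\pm$. In the outer summand, raising $E$ to time 2 gives $F(j,R)$. Hence $F(j-1,R)\simeq F(j,R)\#P_\pm$. $\square$

**Remarks.**

1. The decomposition can be read off from the diagram. Compare the numbers of components of $U_{j-1}$ and $U_j$. If smoothing the $j$-th crossing increases the number, the band stays in $\Sigma$. If it decreases the number, the band is discarded. If the number is unchanged, the band is discarded and a projective plane splits off.

2. For $k=1$ the diagram is a figure-eight curve and $\Sigma$ is a disc, so $\mathfrak A_0$ is an unknotted sphere. The two signs of $\varepsilon$ in Lemma 3.4 give the two Arnold surfaces of a conic, a sphere and a projective plane.

3. That $\widehat S$ is standard is a special case of Livingston's theorem, and the comparison of a surface with spanning discs is in the spirit of [Li]. What makes the present case easy is Lemma 4.1: the discs are visible in the diagram and do not meet the next band. The use of pencils to sweep out 3-manifolds, as with the balls $V_j$ in Lemma 3.5, goes back to [F1, §§5–6].
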